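\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\ot}{\otimes}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Finiteness Theorem for\\ Rota's Classification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rota asked for all the identities that a linear operator on an associative algebra can satisfy. An identity has two sizes: its number of variables, and its operator degree, which counts the occurrences of the operator in a term. Existing classifications fix the number of variables in advance. We prove that, once ordinary polynomial identities are set aside, the operator degree bounds the number of variables. In characteristic zero, every identity of operator degree $m$ can be replaced by finitely many computable multilinear identities of operator degree at most $m$ in at most $36(2m+1)^2\,16^m$ variables. The replacement is equivalent to the original on every algebra without PI quotients, for instance on every simple algebra of infinite dimension over its center. On an arbitrary algebra, it is equivalent up to passing to an ideal with PI quotient. Nothing is assumed about the operator, its nesting, or the order of the variables.

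Thus Rota's problem for algebras without PI quotients is finite-dimensional in each operator degree. We also show that exponential growth cannot be avoided, since some identities need $2^{m-1}$ variables.

\medskip
\noindent{\it Key words:} Rota's problem; operated polynomial identities; classification; finite basis property; functional identities; PI-algebras.
\end{abstract}

\section{Introduction}

Many of the linear operators met in algebra, analysis and probability are governed by an identity that ties them to a product. Among the best known are
\begin{align}
\text{endomorphism}&& P(xy)&=P(x)P(y),\label{eq:end}\\
\text{derivation}&& P(xy)&=P(x)y+xP(y),\\
\text{average}&& P(x)P(y)&=P(xP(y)),\\
\text{Rota-Baxter}&& P(x)P(y)&=P(xP(y)+P(x)y+\lambda xy),\label{eq:rb}\\
\text{Nijenhuis}&& P(x)P(y)&=P(xP(y)+P(x)y-P(xy)).\label{eq:nij}
\end{align}
\citet{Rota} asked for all identities of this kind, and expected that there would be few. \citet{GSZ} made the question precise by means of free operated algebras. They singled out the identities of differential type and of Rota-Baxter type, and called for a general theory of rings with an operated polynomial identity (OPI), parallel to that of PI-rings. Their method of rewriting systems and Gr\"obner-Shirshov bases was developed by \citet{GGSZ} and \citet{GG}; see \citet{GGZ} for a survey. By another method, \citet{BE} and \citet{Br1,Br2} carried out computer classifications in low operator degree.

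These lists concern identities in two or three variables. Rota's question has no such restriction, and in general the restriction loses information. A differential operator of order $n$ on a commutative algebra is defined by an identity in $n+1$ variables, although the operator occurs only once in each term.

On algebras that are far from commutative, several classical results point the other way. If $f$ is an ordinary polynomial, then the identity $P(f)=0$ says that $P$ kills a certain Lie ideal, and the Lie ideals of a simple algebra are very restricted \citep{Her}. Kharchenko's theory describes the identities of automorphisms and derivations of prime rings \citep{Kh}. The theory of functional identities reduces many identities in a large number of variables to homomorphisms, antihomomorphisms and derivations \citep{BF,BCM}. These are the closest precedents for this paper. Each of them places a condition on the operator, on its range, or on the shape of the identity. We prove a reduction theorem that needs no such condition.

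\subsection{Our approach}

Let us say that an identity holds \emph{virtually} on an operated algebra $A$ if it holds for all values of its variables in some ideal $I$ such that $A/I$ is a PI-algebra. If $A$ has no nonzero PI quotient, this just means that the identity holds. Our main result, Theorem~\ref{thm:main}, attaches to every identity $\phi$ of operator degree $m$ a finite set $\Sigma(\phi)$ of multilinear identities of operator degree at most $m$ in at most
\[
c(m):=36\,(2m+1)^2\,16^m
\]
variables. On every operated algebra, $\phi$ holds virtually if and only if $\Sigma(\phi)$ does. Hence, for algebras without PI quotients, every system of identities of operator degree at most $m$ is described by a subspace of one fixed finite-dimensional space. In this sense Rota's expectation is correct in each operator degree.

The proof rests on a simple observation. However many variables a term of $\phi$ has, its $2m$ brackets divide them into at most $2m+1$ unbroken blocks. There are two obstacles to treating each block as one variable. Different terms may list the variables in unrelated orders, and they may break them into blocks at unrelated places. We remove the first obstacle by Lagrange interpolation in an auxiliary variable. The second then becomes a question about linear combinations of increasing tuples of rational numbers, which we settle by a simplicial construction.

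Section~\ref{sec:opi} fixes the notation and formulates the problem. Sections~\ref{sec:subst} and~\ref{sec:cuts} deal with the two obstacles in turn. In Section~\ref{sec:main} we prove the main theorem and deduce a finite basis theorem. We also show there that $(2m+1)(2m+2)$ variables suffice to detect whether an operator satisfies any identity of operator degree $m$. In Section~\ref{sec:lower} we prove that $c(m)$ cannot be replaced by a number smaller than $2^{m-1}$. Section~\ref{sec:sum} discusses what remains to be done.

\section{Operator identities}\label{sec:opi}

Throughout, $\bfk$ is a field of characteristic zero. Algebras are associative and unitary, and tensor products are taken over $\bfk$. We write $[n]=\{1,\dots,n\}$.

\subsection{Bracketed polynomials}

We use the framework of \citet{GSZ}. An \textbf{operated algebra} is an algebra $A$ with a linear map $P:A\to A$. A \textbf{bracketed word} is a string of variables and balanced brackets $\lc\ \rc$, an empty pair being written $\lc1\rc$. A \textbf{bracketed polynomial} is a linear combination of bracketed words. It is evaluated in $A$ by reading $\lc\ \rc$ as $P$. We say that $\phi$ \textbf{holds on} a subspace $I\subseteq A$ if it vanishes whenever its variables take values in $I$.

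\begin{defn}
The \textbf{operator degree} of a bracketed word is its number of pairs of brackets. A \textbf{run} of the word is a maximal nonempty substring that contains no bracket, and the \textbf{width} of the word is its number of runs. The operator degree and the width of a bracketed polynomial are the maxima over its words. A bracketed polynomial is \textbf{multilinear} in $x_1,\dots,x_n$ if each of its words contains every $x_i$ exactly once and no other variable. We allow $n=0$.
\end{defn}

For example, $x_3x_1\lc\lc x_5\rc x_2x_4\rc$ has operator degree $2$ and width $3$. Operator degree $m$ implies width at most $2m+1$.

By the usual linearization, every $\phi$ gives finitely many multilinear bracketed polynomials which all hold on a subspace if and only if $\phi$ does. This increases neither the operator degree nor the width, and the number of variables obtained is at most the total degree of $\phi$ in its variables.

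\subsection{Large ideals}

For the facts about PI-algebras used below, see \citet{Row}.

\begin{defn}
An ideal $I$ of an algebra $A$ is \textbf{large} if $A/I$ satisfies a nonzero ordinary polynomial identity. In particular, $A$ itself is large. The algebra $A$ is \textbf{PI-free} if it has no other large ideal. A bracketed polynomial \textbf{holds virtually} on $(A,P)$ if it holds on some large ideal. The ideal need not be stable under $P$.
\end{defn}

\begin{lemma}\label{lem:large}
Let $I,J$ be large ideals. Then $IJ$ and $I\cap J$ are large. If $q$ is a nonzero ordinary polynomial, then the ideal generated by the values of $q$ on $I$ is large.
\end{lemma}

\begin{proof}
Let $f,g$ be nonzero multilinear identities of positive degree of $A/I$ and $A/J$. Then $A/IJ$ and $A/(I\cap J)$ satisfy $fg$. The last quotient satisfies $q(f_1,f_2,\dots)$, where the $f_i$ are copies of $f$ in disjoint sets of variables. This polynomial is nonzero because the $f_i$ freely generate a free algebra.
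\end{proof}

So finitely many identities that hold virtually hold on a common large ideal.

\begin{exam}
By Kaplansky's theorem, a simple algebra of infinite dimension over its center is PI-free. This includes the Weyl algebras and all centrally infinite division algebras. An algebra that contains a PI-free algebra with the same unit is PI-free. So is an algebra that contains matrix algebras $M_r(\bfk)$ of unbounded size with the same unit, such as the algebra of bounded operators on an infinite-dimensional Hilbert space. A free algebra of rank at least two is not PI-free, but all its large ideals are nonzero.
\end{exam}

\begin{exam}
The standard identity in $2r$ variables has operator degree $0$. It holds on $M_r(\bfk)$ and fails on $M_{r+1}(\bfk)$. With $P=0$, these two algebras satisfy the same multilinear bracketed identities in fewer than $2r$ variables. So no bound on the number of variables can exist unless PI quotients are set aside.
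\end{exam}

\begin{problem}[Rota's Problem: the number of variables]
Is there a function of $m$ alone which bounds the number of variables needed to express, on PI-free algebras, all identities of operator degree $m$ in multilinear form? If so, how fast does it grow?
\end{problem}

\section{Substitutions with an auxiliary variable}\label{sec:subst}

In this section we fix an operated algebra $(A,P)$. The device of comparing the substitutions $x_i\mapsto x_it$ and $x_j\mapsto tx_j$ comes from the theory of functional identities \citep{BCM}.

\subsection{Two lemmas on ideals}

The first lemma extracts a leading coefficient. It combines the standard use of Capelli polynomials with an argument in the style of \citet{Mc}.

\begin{lemma}\label{lem:lead}
Let $I$ be a large ideal and let $N,D\ge0$. There is a large ideal $I'\subseteq I$ with the following property. Let $Y$ be a vector space, and for $t\in I$ let $G^0_t,\dots,G^N_t:A\to Y$ be linear maps. Suppose that $t\mapsto G^N_t$ is polynomial of degree at most $D$ on every affine line in $I$, and that
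\begin{equation}\label{eq:lead}
\sum_{k=0}^N G^k_t(at^kb)=0\qquad\text{for all }a,b,t\in I.
\end{equation}
Then $G^N_t(I')=0$ for all $t\in I$.
\end{lemma}

\begin{proof}
For $t,y_1,\dots,y_N\in I$ and $w\in A$ put
\[
\kappa(w)=\sum_{\pi}\operatorname{sgn}(\pi)\,w_{\pi(0)}y_1w_{\pi(1)}\cdots y_Nw_{\pi(N)},
\]
where $\pi$ runs over the permutations of $\{0,\dots,N\}$, $w_k=t^k$ for $k<N$, and $w_N=w$. Then $\kappa(t^k)=0$ for $k<N$, while $\kappa(t^N)=p(t,y)$ for a nonzero ordinary polynomial $p$ depending only on $N$. For $a,b\in I$, the map $w\mapsto a\kappa(w)b$ has the form $w\mapsto\sum_j a_jwb_j$ with $a_j,b_j\in I$. Summing Eq.~\eqref{eq:lead} over the pairs $(a_j,b_j)$ gives
\begin{equation}\label{eq:cap}
G^N_t\bigl(a\,p(t,y)\,b\bigr)=0.
\end{equation}

Now fix $s,t\in I$ and $y\in I^N$. For $\lambda\in\bfk$ write
\[
G^N_{s+\lambda(t-s)}=\sum_{i=0}^D\lambda^iL_i,\qquad p(s+\lambda(t-s),y)=\sum_j\lambda^jp_j .
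\]
Comparing coefficients in Eq.~\eqref{eq:cap}, we get
\[
L_i(ap_0b)=-\sum_{j=1}^{i}L_{i-j}(ap_jb)\qquad(a,b\in I).
\]
Let $K$ be the ideal $Ip_0I$. The case $i=0$ gives $L_0(K)=0$. Taking $a\in K^i$ and using induction, we obtain $L_i(K^{i+1})=0$ for all $i$. Hence $G^N_t=\sum_iL_i$ kills the ideal $(I\,p(s,y)\,I)^{D+1}$, for all $s$ and $y$. We may therefore take for $I'$ the ideal generated by all $(a\,p(s,y)\,b)^{D+1}$ with $a,b,s,y_i\in I$. It is large by Lemma~\ref{lem:large}.
\end{proof}

For a commutative polynomial $h\in\bfk[l_1,\dots,l_n]$ and $t\in A$, let $h(t)\in A^{\ot n}$ be obtained by sending $l_1^{e_1}\cdots l_n^{e_n}$ to $t^{e_1}\ot\cdots\ot t^{e_n}$.

\begin{lemma}\label{lem:right}
Let $I$ be a large ideal and let $0\ne h\in\bfk[l_1,\dots,l_n]$. If a right ideal $J$ of $A^{\ot n}$ contains $h(t)$ for all $t\in I$, then $J\supseteq K^{\ot n}$ for some large ideal $K$.
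\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $h'\in\bfk[l_1,\dots,l_{n-1}]$ be the leading coefficient of $h$ with respect to $l_n$. We claim that there is a large ideal $I'$ with
\begin{equation}\label{eq:claim}
h'(t)\ot I'\subseteq J\qquad\text{for all }t\in I.
\end{equation}
This is obvious if $h$ does not involve $l_n$, so assume that it does.

For $t,y\in I$ and $H\in\bfk[l_1,\dots,l_n,\tau]$, define $E_i(H;y)\in A^{\ot n}$ linearly in $H$ by
\[
E_i(l_1^{e_1}\cdots l_n^{e_n}\tau^k;y)=t^{e_1}\ot\cdots\ot t^{e_i}y\,t^k\ot\cdots\ot t^{e_n}.
\]
Put $h_i=(h-h|_{l_i=\tau})/(l_i-\tau)$. The coefficient of $\lambda$ in $h(t+\lambda y)$ is $\sum_iE_i(h_i;y)$, and it lies in $J$.

Suppose in general that $\sum_iE_i(H_i;y)\in J$ for all $y\in I$. Replace $y$ by $yt$, and subtract the original sum multiplied on the right by $t$ in the $j$-th factor. The $j$-th term cancels, and we find
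\[
\sum_{i\ne j}E_i\bigl((\tau-l_j)H_i;y\bigr)\in J .
\]
Doing this for $j=1,\dots,n-1$ gives $E_n(H;y)\in J$, where $H=h_n\prod_{j<n}(\tau-l_j)$. Write $H=\sum_{k=0}^N H^{(k)}\tau^k$ with $H^{(N)}\neq 0$. Then $H^{(N)}=h'$. Right multiplication by $b\in I$ in the last factor yields
\[
\sum_{k=0}^NH^{(k)}(t)\,(1\ot\cdots\ot1\ot yt^kb)\in J\qquad(y,b,t\in I).
\]
Lemma~\ref{lem:lead}, with $Y=A^{\ot n}/J$, proves Eq.~\eqref{eq:claim}.

The right ideal $\{\xi\in A^{\ot(n-1)}\mid\xi\ot I'\subseteq J\}$ contains every $h'(t)$ with $t\in I$. By induction it contains $K_1^{\ot(n-1)}$ for a large ideal $K_1$. Take $K=K_1\cap I'$.
\end{proof}

\subsection{Prescribing adjacent variables}

Given $t\in A$, let $r_i$ and $l_i$ act on $A^{\ot n}$ by multiplying the $i$-th factor by $t$ on the right and on the left, respectively. These $2n$ operators commute, so the polynomial ring $\bfk[r,l]$ in them acts on $A^{\ot n}$. The action preserves $I^{\ot n}$ for every ideal $I$. A polynomial $h$ in the $l_i$ alone acts as left multiplication by $h(t)$. We regard a multilinear bracketed polynomial in $n$ variables as a linear map on $A^{\ot n}$.

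\begin{defn}
Let $f$ be multilinear in $x_1,\dots,x_n$, let $t$ be a new variable, and let $E\subseteq[n]\times[n]$. Put
\[
Q_E=\prod_{(i,j)\in[n]^2\setminus E}(r_i-l_j),\qquad f^E=f\bigl(Q_E\cdot(x_1\ot\cdots\ot x_n)\bigr).
\]
\end{defn}

Thus $f^E$ is a bracketed polynomial in $t,x_1,\dots,x_n$. It is linear in each $x_i$ and homogeneous of degree $n^2-|E|$ in $t$. It holds on every ideal on which $f$ holds. A multilinear word that contains the substring $x_ix_j$ kills the image of $r_i-l_j$. Hence, for a multilinear word $w$,
\begin{equation}\label{eq:kill}
w^E=0\quad\text{if $w$ contains a substring $x_ix_j$ with $(i,j)\notin E$.}
\end{equation}
For a function $\sigma:[n]\to[n]$ we write $Q_\sigma$ and $f^\sigma$ when $E$ is the graph of $\sigma$.

\begin{prop}\label{pp:lagrange}
A multilinear bracketed polynomial $f$ in $n\ge1$ variables holds virtually if and only if $f^\sigma$ holds virtually for every function $\sigma:[n]\to[n]$.
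\end{prop}

\begin{proof}
One direction was noted above. Suppose that all $f^\sigma$ hold on a large ideal $I$. Let $\Delta=\prod_{j<k}(l_j-l_k)$. For each $i$, Lagrange interpolation gives
\[
\Delta=\sum_{j=1}^n\frac{\Delta}{\prod_{k\ne j}(l_j-l_k)}\;\prod_{k\ne j}(r_i-l_k),
\]
and the displayed fractions are polynomials. Multiplying these $n$ equations, we see that $\Delta^n$ lies in the ideal of $\bfk[r,l]$ generated by the $Q_\sigma$. So $f$ kills $\Delta(t)^nI^{\ot n}$ for all $t\in I$. By Lemma~\ref{lem:right}, the right ideal generated by the elements $\Delta(t)^n$ contains $K^{\ot n}$ for a large ideal $K$. Hence $f$ kills $(KI)^{\ot n}$.
\end{proof}

\begin{defn}
To \textbf{split} the variable $x_n$ in a pair $(f,E)$ is to pass to the pair $(\tilde f,\tilde E)$, where $\tilde f=f(x_1,\dots,x_{n-1},x_nx_{n+1})$, and $\tilde E$ is obtained from $E$ by changing $n$ to $n+1$ wherever it is a first coordinate and then adding the pair $(n,n+1)$. Any other variable is split in the same way.
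\end{defn}

\begin{prop}\label{pp:split}
If $(\tilde f,\tilde E)$ is obtained from $(f,E)$ by splitting a variable, then $f^E$ holds virtually if and only if $\tilde f^{\tilde E}$ does.
\end{prop}

\begin{proof}
Multiply the last two factors of $A^{\ot(n+1)}$ together. Then $r_{n+1}$ becomes the operator $r_n$ of $A^{\ot n}$. The operators $r_n$ and $l_{n+1}$ of $A^{\ot(n+1)}$ both insert $t$ between the two factors; denote this insertion by $\tau$. In this way $Q_{\tilde E}$ becomes $Q_EH$, where
\[
H=\prod_{j=1}^n(\tau-l_j)\prod_{i=1}^n(r_i-\tau)=\sum_{k=0}^{2n}H_k\tau^k,\qquad H_k\in\bfk[r,l],\quad H_{2n}=\pm1 .
\]
Therefore
\[
\tilde f^{\tilde E}=\sum_{k=0}^{2n}f\bigl(Q_EH_k\cdot(x_1\ot\cdots\ot x_{n-1}\ot x_nt^kx_{n+1})\bigr).
\]
If $f^E$ holds on an ideal, then so does this sum. Conversely, suppose the sum vanishes on a large ideal $I$. Fix $x_1,\dots,x_{n-1}\in I$ and apply Lemma~\ref{lem:lead} with $N=2n$, $D=n^2$ and
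\[
G^k_t(w)=f\bigl(Q_EH_k\cdot(x_1\ot\cdots\ot x_{n-1}\ot w)\bigr).
\]
The ideal $I'$ of that lemma does not depend on the $x_i$, so $f^E$ holds on $I'$.
\end{proof}

\section{Patterns of cuts}\label{sec:cuts}

This section is combinatorial. Its proofs adapt two standard arguments on simplicial groups, namely Moore's construction of fillers and the normalization theorem \citep{May}. The spaces that occur are of the kind shown to have finite length by \citet{BKM}. What we need is a bound on the supports of generators, which we prove directly.

\subsection{A substitute for repeated entries}

Consider formal linear combinations of tuples of rational numbers. Let $\partial_i$ be the linear map that deletes the $i$-th entry. Then $\partial_k\partial_i=\partial_{i-1}\partial_k$ for $k<i$.

\begin{lemma}\label{lem:omega}
For each $j\ge0$ there is a linear combination $\omega_j$ of strictly increasing $j$-tuples, with entries in $2^{1-j}\ZZ\cap(-1,1)$, such that $\omega_0$ is the empty tuple, $\omega_1=(0)$, and
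\[
\partial_i\omega_j=\omega_{j-1}\qquad(1\le i\le j).
\]
\end{lemma}

\begin{proof}
Let $j\ge2$, put $\delta=2^{1-j}$, and suppose that $\omega_0,\dots,\omega_{j-1}$ have been found. On $(j-1)$-tuples define
\begin{align*}
s_i(a_1,\dots,a_{j-1})&=(a_1,\dots,a_{i-1},\,a_i-\delta,\,a_i,\dots,a_{j-1})\qquad(1\le i<j),\\
s_j(a_1,\dots,a_{j-1})&=(a_1,\dots,a_{j-1},\,1-\delta).
\end{align*}
Then $\partial_is_i$ is the identity. For $k<i$, the inserted entry does not depend on $a_k$, so $\partial_ks_i$ factors through $\partial_k$. Put $\eta_0=0$ and
\[
\eta_i=\eta_{i-1}+s_i(\omega_{j-1}-\partial_i\eta_{i-1})\qquad(1\le i\le j).
\]
We show by induction on $i$ that $\partial_k\eta_i=\omega_{j-1}$ for $k\le i$. This is clear for $k=i$. For $k<i$ we have
\[
\partial_k(\omega_{j-1}-\partial_i\eta_{i-1})=\omega_{j-2}-\partial_{i-1}\omega_{j-1}=0,
\]
and so $\partial_k\eta_i=\partial_k\eta_{i-1}=\omega_{j-1}$. Set $\omega_j=\eta_j$.

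It remains to check the tuples. All entries lie in $\delta\ZZ$. Those of $\omega_{j-1}$ lie in $2\delta\ZZ\cap[-1+2\delta,1-2\delta]$, so $\eta_1$ consists of strictly increasing tuples with entries in $[-1+\delta,1-2\delta]$. Let $1<i<j$, and assume the same for $\eta_{i-1}$. In each tuple of $\omega_{j-1}$ or of $\partial_i\eta_{i-1}$, the entries in places $i-1$ and $i$ differ by at least $2\delta$. Hence $s_i$ inserts an entry strictly between them, and the same holds for $\eta_i$. Finally, $s_j$ appends $1-\delta$, which exceeds all earlier entries.
\end{proof}

For instance, $\omega_2=(-\tfrac12,0)+(0,\tfrac12)-(-\tfrac12,\tfrac12)$. Under deletions, $\omega_j$ behaves like the constant tuple $(0,\dots,0)$, although none of its tuples has a repeated entry.

\subsection{Generators with bounded support}

\begin{defn}
Fix $z,d\ge1$. A \textbf{position} is a point on one of $z$ disjoint copies of $\QQ$, which we call \textbf{lines}. A \textbf{pattern} is a symbol $(u;\mathbf a_1,\dots,\mathbf a_z)$ in which
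\begin{enumerate}
\item $\mathbf a_\nu$ is a weakly increasing tuple of $k_\nu\ge0$ positions on the $\nu$-th line, and $\sum_\nu k_\nu\le d$;
\item the \textbf{label} $u$ is a multilinear bracketed word in variables $y_{\nu,i}$, where $1\le\nu\le z$ and $0\le i\le k_\nu$.
\end{enumerate}
Let $V$ be the vector space with the patterns as a basis. Let $V^+$ be the subspace spanned by the patterns whose tuples are strictly increasing. An element of $V$ is \textbf{carried by} a finite set $C$ of positions if all entries of its patterns lie in $C$.
\end{defn}

A map $\theta$ from $C$ to the set of positions is \textbf{monotone} if it preserves each line and is weakly increasing on it. It acts on the elements carried by $C$, by moving entries and keeping labels. A subspace $S\subseteq V^+$ is \textbf{invariant} if $\gamma h\in S$ whenever $h\in S$ is carried by $C$ and $\gamma$ is monotone and injective on $C$.

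\begin{prop}\label{pp:cuts}
For every $h\in V^+$ one can compute $h_1,\dots,h_s\in V^+$, using only labels that occur in $h$, such that
\begin{enumerate}
\item each $h_i$ is carried by a set of at most $(d+z)(2^d-1)$ positions;
\item an invariant subspace contains $h$ if and only if it contains $h_1,\dots,h_s$.
\end{enumerate}
\end{prop}

\begin{proof}
An injective monotone map has a monotone inverse on its image. So we may assume that $h$ is carried by a set $C$ whose points are even integers.

\smallskip\noindent{\bf Step 1.} We show that, on the elements of $V$ carried by $C$, the identity map is a signed sum of maps induced by monotone maps $\theta:C\to C$ with $|\theta(C)|\le d+z$.

Suppose $|C|>d+z$. Then more than $d$ points $b\in C$ have a predecessor in $C$ on their line. For such $b$, let $\rho_b$ move $b$ to its predecessor and fix the rest of $C$. Apply all the operators $1-\rho_b$ one after another, in increasing order of $b$ on each line. Any given pattern misses one of these points, say $b$. The operators applied before $1-\rho_b$ create no entry equal to $b$, so $1-\rho_b$ kills the result. Thus the product is zero. Expanding it expresses the identity map as a signed sum of maps induced by non-injective monotone maps $\theta$. Now apply induction on $|C|$ to each of the sets $\theta(C)$.

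Accordingly, write $h=\sum_i\pm\theta_ih$ with $|\theta_i(C)|\le d+z$.

\smallskip\noindent{\bf Step 2.} The elements $\theta_ih$ may have repeated entries, which we now remove. In a pattern carried by $C$, replace each maximal block $(b,\dots,b)$ of $j$ equal entries by $\omega_j$ translated by $b$, and expand multilinearly. The intervals $(b-1,b+1)$ are disjoint, so this defines a linear map $\Omega$ with values in $V^+$. Put $h_i=\Omega\theta_ih$. Only $\omega_j$ with $j\le d$ are used, and their entries lie in a set of $2^d-1$ points. This gives (1). Since $\omega_1=(0)$, we have
\[
h=\Omega h=\sum_i\pm h_i,
\]
which is one half of (2).

\smallskip\noindent{\bf Step 3.} Let $\theta=\theta_i$. If the fiber $\theta^{-1}(b)$ has $p$ points, read the translate of $\omega_p$ by $b$ as a linear combination of strictly increasing maps $\theta^{-1}(b)\to(b-1,b+1)$. The product over all fibers is a linear combination $\sum_\gamma c_\gamma\gamma$ of injective monotone maps on $C$. By Lemma~\ref{lem:omega}, deleting any $p-j$ places from $\omega_p$ gives $\omega_j$, also when $j=0$. Hence $\sum_\gamma c_\gamma\gamma$ and $\Omega\theta$ agree on every pattern in $V^+$ carried by $C$. So $h_i=\sum_\gamma c_\gamma\,\gamma h$, which is the other half of (2).
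\end{proof}

\section{The finiteness theorem}\label{sec:main}

\subsection{Bounding the number of variables}

\begin{theorem}\label{thm:main}
Let $\phi$ be a bracketed polynomial of operator degree at most $m$ and width at most $d$. One can compute a finite set $\Sigma(\phi)$ of multilinear bracketed polynomials, each of operator degree at most $m$ and in at most $9d^2\,4^d$ variables, such that the following statements are equivalent for every operated algebra.
\begin{enumerate}
\item $\phi$ holds virtually.
\item Every member of $\Sigma(\phi)$ holds virtually.
\end{enumerate}
In particular, $c(m)=36(2m+1)^2\,16^m$ variables always suffice, and a PI-free operated algebra satisfies $\phi$ if and only if it satisfies $\Sigma(\phi)$.
\end{theorem}

We record two consequences before turning to the proof. Let $W_m$ be the finite-dimensional space spanned by the multilinear bracketed words of operator degree at most $m$ in $x_1,\dots,x_n$, for $0\le n\le c(m)$.

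\begin{coro}[Finite basis theorem]
Let $\Phi$ be any set of bracketed polynomials of operator degree at most $m$. On PI-free algebras, $\Phi$ is equivalent to a subspace of $W_m$. It is also equivalent to a subset of $\Phi$ with at most $\dim W_m$ elements. A strictly monotone chain of classes of PI-free operated algebras, each defined by such a set, has at most $1+\dim W_m$ terms.
\end{coro}

\begin{proof}
The set $\Phi$ is equivalent to the span of all $\Sigma(\phi)$ with $\phi\in\Phi$, and at most $\dim W_m$ of the $\phi$ are needed to obtain this span. Consequently each class is determined by the subspace of $W_m$ that holds on all its members. A strictly monotone chain of classes gives a strictly monotone chain of subspaces.
\end{proof}

\begin{coro}
For every $\phi$ there is an $r_0$ such that $\phi$ and $\Sigma(\phi)$ are equivalent for all linear operators on $M_r(B)$, for every $r\ge r_0$ and every algebra $B$.
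\end{coro}

\begin{proof}
Otherwise take a nonprincipal ultraproduct of counterexamples with $r\to\infty$. Since $\Sigma(\phi)$ is finite, it is again a counterexample by \L o\'s's theorem. For each $a\ge 1$, all large $r$ are sums of copies of $a$ and $a+1$. So the ultraproduct receives a unitary homomorphism from $M_a(\bfk)\times M_{a+1}(\bfk)$. Each of its nonzero quotients therefore contains matrix algebras of unbounded size. Thus it is PI-free, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearization we may assume that $\phi$ is multilinear in $x_1,\dots,x_n$. If $n=0$, take $\Sigma(\phi)=\{\phi\}$. Let $n\ge1$. By Proposition~\ref{pp:lagrange}, it suffices to replace each $\phi^\sigma$, for $\sigma:[n]\to[n]$, by identities of the required size.

Fix $\sigma$. Let $f$ be the part of $\phi$ formed by the words in which every substring $x_ix_j$ has $j=\sigma(i)$. By Eq.~\eqref{eq:kill}, $\phi^\sigma=f^\sigma$. We may assume that $f\ne0$.

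\smallskip\noindent{\bf Step 1. The variables form at most $2d$ chains.}
Mark the elements of $[n]$ of the following three kinds:
\begin{enumerate}
\item[(a)] those with no preimage under $\sigma$;
\item[(b)] those with at least two preimages;
\item[(c)] one element on each cycle of $\sigma$ that has no element of kind (b).
\end{enumerate}
Consider one word of $f$. Each element of kind (a) begins a run of this word. Each cycle in (c) contains the beginning of a run, since all preimages of its elements lie on it. So there are at most $d$ marks of kinds (a) and (c) together. The average number of preimages is one, so there are no more marks of kind (b) than of kind (a). Thus the number $z$ of marks is at most $2d$.

Every unmarked element has exactly one preimage, and every cycle contains a mark. Hence $[n]$ is partitioned into $z$ \emph{chains} $i,\sigma(i),\sigma^2(i),\dots$, each beginning at a mark and ending just before the next mark is reached. The function $\sigma$ sends the last element of chain $\nu$ to the first element of some chain $\bar\sigma(\nu)$.

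\smallskip\noindent{\bf Step 2. Patterns define identities.}
Take the space $V^+$ of Section~\ref{sec:cuts} with these $z$ and $d$. A finite set $C$ of positions divides the $z$ lines into $z+|C|$ intervals. Attach a variable to each interval. Define a successor function $\sigma_C$ by sending each interval to the next one on its line, and the last interval of line $\nu$ to the first interval of line $\bar\sigma(\nu)$.

Let $(u;\mathbf a_1,\dots,\mathbf a_z)$ be a pattern in $V^+$ carried by $C$. The tuple $\mathbf a_\nu$ cuts the product of the variables on line $\nu$, taken in order, into $k_\nu+1$ nonempty pieces. Substitute these pieces for $y_{\nu,0},\dots,y_{\nu,k_\nu}$ in $u$. By linearity, each $h\in V^+$ carried by $C$ gives a multilinear bracketed polynomial $h_C$. Put
\[
\Gamma_C(h)=(h_C)^{\sigma_C}.
\]

Adding one position to $C$ splits one variable in the pair $(h_C,\sigma_C)$. Given an operated algebra, Proposition~\ref{pp:split} therefore shows that the virtual validity of $\Gamma_C(h)$ is unchanged when $C$ is enlarged. So it does not depend on the set $C$ that carries $h$. It follows that
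\[
S=\{h\in V^+\mid \Gamma_C(h)\text{ holds virtually}\}
\]
is a subspace. It is invariant, because for an injective monotone $\gamma$ the polynomials $\Gamma_{\gamma(C)}(\gamma h)$ and $\Gamma_C(h)$ differ only in the names of their variables.

\smallskip\noindent{\bf Step 3. The identity $f^\sigma$ comes from patterns.}
Choose $C$ so that the intervals of line $\nu$ correspond, in order, to the elements of chain $\nu$. Then $\sigma_C=\sigma$. Let $w$ be a word of $f$. Call the position between consecutive members $i,\sigma(i)$ of a chain a \emph{cut} of $w$ if $x_ix_{\sigma(i)}$ is not a substring of $w$. In that case $x_{\sigma(i)}$ begins a run of $w$, since $i$ is the only preimage of $\sigma(i)$. So $w$ has at most $d$ cuts. The pieces into which the cuts divide the chains are substrings of $w$. Replacing each piece by a single variable gives a label $u$, and $w$ comes from the pattern formed by $u$ and the cuts. Hence $f=h_C$ for some $h\in V^+$ whose labels have operator degree at most $m$, and $f^\sigma=\Gamma_C(h)$.

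\smallskip\noindent{\bf Step 4. Conclusion.}
Take $h_1,\dots,h_s$ from Proposition~\ref{pp:cuts}, carried by sets $C_1,\dots,C_s$ of the size stated there. They do not depend on the operated algebra. Since $S$ is invariant, $f^\sigma$ holds virtually if and only if all $\Gamma_{C_i}(h_i)$ do. The number $c$ of intervals determined by $C_i$ satisfies
\[
c\le z+(d+z)(2^d-1)\le3d\,2^d .
\]
The polynomial $\Gamma_{C_i}(h_i)$ is linear in each of $c$ variables and homogeneous of degree $c^2-c$ in $t$. Its linearization has $c^2\le9d^2\,4^d$ variables and operator degree at most $m$. Let $\Sigma(\phi)$ consist of these linearizations, for all $\sigma$ and $i$. Taking $d=2m+1$ gives the bound $c(m)$.
\end{proof}

\subsection{Detecting an identity}

Far fewer variables are needed if we only ask whether some identity holds. Call a multilinear bracketed polynomial \textbf{separated} if every run of each of its words is a single variable. For example, $\lc x\rc\lc y\rc-\lc x\lc y\rc\rc-\lc\lc x\rc y\rc$, the common part of Eqs.~\eqref{eq:rb} and~\eqref{eq:nij}, is separated.

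\begin{theorem}
For an operated algebra $(A,P)$ and $m\ge0$, the following statements are equivalent.
\begin{enumerate}
\item Some nonzero bracketed polynomial of operator degree at most $m$ holds on $A$.
\item For some nonzero separated $g$ of operator degree at most $m$, the polynomial $g^{\emptyset}$ holds virtually.
\end{enumerate}
The linearization of $g^\emptyset$ is nonzero and has at most $(2m+1)(2m+2)$ variables.
\end{theorem}

\begin{proof}
A nonzero separated $g$ has $e\le2m+1$ variables, so $g^\emptyset$ has total degree $e+e^2$. It is nonzero, because a word obtained from a separated word by substitutions $x_i\mapsto t^{a_i}x_it^{b_i}$ determines that word and all the exponents.

(1) $\Longrightarrow$ (2). Let $f\neq0$ be a multilinear identity in $n$ variables. If $n=0$, take $g=f$. Otherwise choose a word $w$ of $f$ of maximal width $e$. Let $E$ be the set of the $n-e$ pairs $(i,j)$ for which $x_ix_j$ is a substring of $w$. Every word of $f$ has at least $n-e$ adjacent pairs of variables. So by Eq.~\eqref{eq:kill}, only words with the same runs as $w$ contribute to $f^E$. In the part of $f$ formed by these words, replace each run by one variable. This gives a nonzero separated $g$, and $f^E$ arises from $g^\emptyset$ by repeated splitting. Now apply Proposition~\ref{pp:split}.

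(2) $\Longrightarrow$ (1). Suppose $g^\emptyset$ holds on a large ideal $I$. For the variables of its linearization, substitute copies, in disjoint sets of variables, of a nonzero multilinear identity of $A/I$ of positive degree. The result is nonzero and holds on $A$.
\end{proof}

\section{A lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $m\ge2$ there is a bracketed polynomial $\phi$ of operator degree $m$ that is not equivalent, on PI-free algebras, to any set of multilinear identities each having fewer than $2^{m-1}$ variables, whatever their operator degrees.
\end{theorem}

\begin{proof}
Let $F$ be the free algebra on countably many variables, and let $F^+$ be the span of the nonempty words. On tensor powers of an algebra, let $\mu_i$ multiply the factors in places $i$ and $i+1$, and let $\mu$ multiply all factors. Write $[B,B]$ for the linear span of the commutators of an algebra $B$, and put
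\[
S(B)=\{\xi\in[B,B]^{\ot m}\mid\mu_1\xi=\dots=\mu_{m-1}\xi\}.
\]

\smallskip\noindent{\bf Step 1. There is $g\in S(F)$ with $\mu(g)\ne0$.}
Let $\omega_{m-1}$ have $n-1$ distinct entries. Use them, in order, to name the gaps between the factors of $F^{\ot n}$. A strictly increasing $j$-tuple of these entries defines a linear map $F^{\ot n}\to F^{\ot(j+1)}$, which multiplies across all the other gaps. Extend this linearly, and denote by $T_j$ the map defined by $\omega_j$, for $0\le j<m$. Then $\mu_iT_{m-1}=T_{m-2}$ for all $i$, and $\mu T_{m-1}=T_0=\mu$. Let $E=\{(i,i+1)\mid1\le i<n\}$, and put
\[
g=T_{m-1}\bigl(Q_E\cdot(x_1\ot\cdots\ot x_n)\bigr).
\]
The elements $\mu_ig$ are all equal. For $i\le j$, the operator $r_j-l_i$ divides $Q_E$, and it turns the product of the factors $i,\dots,j$ into a commutator with $t$. So $g$ is killed by the projection $F\to F/[F,F]$ in each factor, that is, $g\in[F,F]^{\ot m}$. Finally $\mu(g)\ne0$, because no linear factor of $Q_E$ vanishes when we put $r_i=l_{i+1}$ for all $i<n$.

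For $\xi=\sum\xi_1\ot\cdots\ot\xi_m$ write $\langle\xi\rangle=\sum\lc\xi_1\rc\cdots\lc\xi_m\rc$. We take $\phi=\langle g\rangle$.

\smallskip\noindent{\bf Step 2. If $\xi\in(F^+)^{\ot m}$ and all $\mu_i\xi$ are equal, then every word of $\mu(\xi)$ has length at least $2^{m-1}$.}
Let $\xi'$ be the common value of the $\mu_i\xi$. Since $\mu_k\mu_i=\mu_{i-1}\mu_k$ for $k<i$, all $\mu_k\xi'$ are equal too. Suppose that all words in all factors of $\xi$ have length at least $\ell$. From $\xi'=\mu_i\xi$ we see that all words in the $i$-th factor of $\xi'$ have length at least $2\ell$, and this holds for every $i$. Start with $\ell=1$ and repeat $m-1$ times.

\smallskip\noindent{\bf Step 3. Two test algebras.}
Let $B=\bigcup_jM_{2^j}(F)$, with the block diagonal embeddings. It is PI-free and contains $F$. For each balanced string $\beta$ of $j$ pairs of brackets, let $A_\beta=B^{\ot(2j+1)}$, with one factor for each place before, between and after the brackets. The direct sum of the $A_\beta$ is an operated algebra. The product concatenates strings and multiplies the two factors that meet, and $P$ sends $\xi\in A_\beta$ to $1\ot\xi\ot1\in A_{\lc\beta\rc}$. It is graded by $j$. Let $A=A_0\oplus\cdots\oplus A_m$ be its quotient by the components with $j>m$, so that $A_0=B$.

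Every $B$-subbimodule $U\subseteq A_m$ is an ideal stable under $P$, and $A/U$ is PI-free because it contains $B$. If all words of a bracketed polynomial have operator degree at least $m$, then its values in $A$ depend only on the components of the arguments in $A_0$.

Suppose that $\phi$ is equivalent on PI-free algebras to a set $\Sigma$ of multilinear identities in fewer than $2^{m-1}$ variables. Let $U_1=B\langle S(B)\rangle B$. Then $A/U_1$ satisfies $\phi$, and hence every $\psi\in\Sigma$. Evaluate $\psi$ at free generators of $F\subseteq B$. We find that $\psi$ has no words of operator degree less than $m$, and that its part of operator degree $m$ has the form
\[
\sum_{u,v}u\,\langle\xi_{u,v}\rangle\,v,\qquad \xi_{u,v}\in F^{\ot m}\cap S(B),
\]
where $u,v$ run over ordinary words. The normalized trace of the constant term is a linear form on $B$ that kills $[B,B]$, and its kernel on $F$ is $F^+$. So $\xi_{u,v}\in(F^+)^{\ot m}$. As $\psi$ has fewer than $2^{m-1}$ variables, Step~2 gives $\mu(\xi_{u,v})=0$.

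Let $U_2$ be the kernel of the bimodule map $A_m\to B$ that multiplies all factors. We have just shown that $A/U_2$ satisfies $\Sigma$. It does not satisfy $\phi$, since $\mu(g)\ne0$. This is a contradiction.
\end{proof}

\begin{remark}
Exponential growth can occur only if the variables appear in different orders. Let $f$ be multilinear of operator degree at most $m$, with $x_1,\dots,x_n$ in this order in every word, as in Eqs.~\eqref{eq:end}--\eqref{eq:nij}. Then $f$ is equivalent, on all operated algebras, to identities in at most $2m$ variables.

Indeed, for $i<n$ let $\rho_i$ be the substitution $x_i\mapsto1$, $x_{i+1}\mapsto x_ix_{i+1}$, and let $\rho_nf=f|_{x_n=1}\,x_n$. Each $\rho_i$ moves the brackets that directly follow $x_i$ to the place just before $x_i$. If $n>2m$, then in each word some $x_i$ is followed by no bracket. As in Step~1 of Proposition~\ref{pp:cuts}, this gives $(1-\rho_n)\cdots(1-\rho_1)f=0$. So $f$ follows from the identities $f|_{x_i=1}$, and we may use induction on $n$.
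\end{remark}

\section{Summary and outlook}\label{sec:sum}

Let $n(m)$ be the least number such that every identity of operator degree $m$ is equivalent, on PI-free algebras, to multilinear identities in at most $n(m)$ variables. Theorems~\ref{thm:main} and~\ref{thm:lower} give
\[
2^{m-1}\le n(m)\le36(2m+1)^2\,16^m\qquad(m\ge2).
\]
So $n(m)$ is finite and grows exponentially. The exact rate is open.

A classification by undetermined coefficients, as in \citet{GSZ} or \citet{BE}, starts from a finite list of words and says nothing about identities outside that list. Our theorem shows that, for PI-free algebras and for each operator degree, one finite list accounts for every identity in every number of variables.

We have not determined which subspaces of $W_m$ give convergent rewriting systems or Gr\"obner-Shirshov bases. Nor have we given a test for two subspaces to define the same class of operators, since a derivation of one identity from others may pass through higher operator degrees. In particular, the two conjectured lists of \citet{GSZ} are not addressed here. Most of the classical identities have operator degree two, so the exact value of $n(2)$ would be of particular interest.

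\end{document}
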